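\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[onehalfspacing]{setspace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\q}{\boldsymbol{q}}
\newcommand{\tq}{\tilde{\boldsymbol{q}}}
\newcommand{\p}{\boldsymbol{p}}
\newcommand{\z}{\boldsymbol{z}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\np}{\boldsymbol{\pi}}
\newcommand{\lo}{\underline{r}}
\newcommand{\hi}{\overline{r}}
\newcommand{\eps}{\varepsilon}

\title{Goodness-of-fit and the distance to rationality: \\ how small is small enough?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
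Chen, Lanier, and Quah prove that a dataset with an Afriat index of zero can be made rationalizable by arbitrarily small movements of its bundles along their budget planes. It follows that no goodness-of-fit index is both continuous and accurate. We obtain the sharp quantitative form of this result. Suppose a dataset with $T$ observations has Afriat index $A$, and relative prices differ by at least $\gamma$ between budgets that cross. Then the fraction $\Delta$ of expenditure that must be reallocated to restore rationality satisfies $\Delta/(1+\Delta)\leq (A/\gamma)^{1/T}$. With three or more goods, neither the exponent nor the constant can be improved. The optimal exponent is $1/(T-1)$ when budget shares are bounded away from zero. With two goods the optimal bound is $\Delta\leq A/\gamma$, for every $T$. We then determine exactly which rates of continuity and accuracy an index can combine.
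\end{abstract}

\section{Introduction}

By the theorem of \citet{afriat67}, a consumer's purchases are consistent with utility maximization exactly when they obey the generalized axiom of revealed preference (GARP). Since observed purchases frequently violate GARP, empirical studies report a goodness-of-fit index, most often that of \citet{afriat73}. A small value of the index is taken to mean that the consumer's choices are nearly those of a utility maximizer. This paper determines how small the index must be for that reading to be guaranteed.

Let $D=(\q^t,\p^t)_{t\leq T}$ record the bundles of $L$ goods that a consumer buys at $T$ price vectors. Let $A(D)$ be its Afriat index, that is, one minus the critical cost efficiency. We compare $A(D)$ with the \emph{distance to rationality} $\Delta(D)$. This is the least fraction of expenditure that we must be allowed to move between goods at each observation, keeping prices and total expenditure fixed, in order to obtain a dataset obeying GARP.

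Our starting point is Proposition 1 of \citet{clq24}, henceforth CLQ. In our notation it says that $A(D)=0$ implies $\Delta(D)=0$. They draw two conclusions from it. The Afriat index is \emph{essentially accurate}: a perfect score places the data arbitrarily close to rational behavior on the same budgets. And no continuous index is \emph{accurate}, in the sense of vanishing only when GARP holds. Both conclusions concern a score of exactly zero. They leave open what a small positive score implies, and how close to accuracy a continuous index can come.\vspace{0.15in}

\noindent{\bf A Sharp Bound.}\; Let $\gamma(D)$ be the smallest change in relative prices between two observed budgets that cross; this number is always positive. Our main result (Proposition \ref{prop:main}) is that every dataset satisfies
\[
\frac{\Delta(D)}{1+\Delta(D)}\;\leq\;\left(\frac{A(D)}{\gamma(D)}\right)^{1/T}.
\]
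The result of CLQ is the case $A(D)=0$. For every $T\geq2$ and $L\geq3$, the exponent $1/T$ and the constant $1$ in front of the right side are both best possible (Proposition \ref{prop:sharp}). Thus the Afriat index can be exponentially small in $T$ while the data remain far from rational. For instance, there is a dataset with three goods and twenty observations in which relative prices always differ by at least 10\% and the Afriat index is below $10^{-7}$. Yet GARP cannot be restored without reallocating at least 15\% of some budget.\vspace{0.15in}

\noindent{\bf Two Goods and Interior Bundles.}\; With two goods the number of observations plays no role: we show that $\Delta(D)\leq A(D)/\gamma(D)$, and the constant is again optimal. With more goods, excluding corner solutions helps very little. If all budget shares are bounded away from zero, the optimal exponent rises only to $1/(T-1)$.\vspace{0.15in}

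\noindent{\bf The Trade-off Between Continuity and Accuracy.}\; These bounds are not peculiar to the Afriat index. Suppose an index $\tau$ is H\"older continuous with exponent $\alpha$ and controls the distance to rationality through an inequality $\Delta\leq C\tau^{\beta}$. Proposition \ref{prop:frontier} shows that such an index exists if and only if $\alpha\beta\leq1/T$ when $L\geq3$, and if and only if $\alpha\beta\leq1$ when $L=2$. Every feasible pair $(\alpha,\beta)$ is attained by a power of the Afriat index.\vspace{0.15in}

\noindent{\bf Related literature.}\; That the Afriat index can vanish when GARP fails was noted by \citet{andreoni-miller02} and \citet{murphy-banerjee15}. The meaning of its positive values is discussed by \citet{dziewulski20}, \citet{echenique22}, and \citet{polisson-quah24}. In particular, Echenique gives examples in which the index ranks consumers differently from a measure based on budget shares, and he stresses its dependence on the budgets.

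Measuring irrationality by the size of a perturbation of the bundles goes back at least to \citet{varian85}. It also underlies the least squares index studied by CLQ and the perturbation index of \citet{hu25}, who provide an efficient test of rationalizability when choices are only known to lie in given sets. Our $\Delta$ is a measure of this kind and we claim no novelty for it. To our knowledge, the optimal rate at which the Afriat index controls such a measure has not been determined before.

In the language of optimization, Proposition \ref{prop:main} is an error bound. The classical linear bound of \citet{hoffman52} has a constant that depends on the coefficients of the system, which here are the budgets. Our examples show that, with three goods, the constant in a linear bound cannot be controlled by $\gamma(D)$.\vspace{0.15in}

\noindent{\bf Organization of paper.}\; Section \ref{sec:bound} states the bounds and explains why they are sharp. Section \ref{sec:frontier} treats general indices, and Section \ref{sec:conclusion} concludes. The longer proofs are in the appendix.

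\section{The Afriat index and the distance to rationality}\label{sec:bound}

There are $L\geq2$ goods. A \emph{dataset} is a list $D=(\q^t,\p^t)_{t\leq T}$ of $T\geq2$ observations, with $\q^t\in\mathbb{R}^L_+\setminus\{\boldsymbol 0\}$ and $\p^t\in\mathbb{R}^L_{++}$. The normalized prices and the budget plane at observation $t$ are
\[
\np^t=\frac{\p^t}{\p^t\cdot\q^t}\qquad\text{and}\qquad H^t=\{\q\in\mathbb{R}^L_+:\np^t\cdot\q=1\}.
\]
We write $\q^s\,R\,\q^t$ if $\np^s\cdot\q^t\leq1$ and $\q^s\,P\,\q^t$ if $\np^s\cdot\q^t<1$. An \emph{RP-cycle} is a cycle of $R$ relations of which at least one is a $P$ relation. It is \emph{strong} if all of them are. The dataset satisfies \emph{GARP} if it has no RP-cycle.

\begin{theorem}[\citealp{afriat67}]
A dataset satisfies GARP if and only if there is a continuous and strictly increasing utility function that is maximized, for each $t$, by $\q^t$ on $\{\q\in\mathbb{R}^L_+:\np^t\cdot\q\leq1\}$.
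\end{theorem}

A \emph{goodness-of-fit index} is a non-negative function of datasets that vanishes whenever GARP holds. It is \emph{accurate} if it vanishes only then. For $e\in[0,1]$, define $e$-GARP by replacing $1$ with $e$ in the definitions of $R$ and $P$. The \emph{Afriat index} is
\[
A(D)=1-\sup\{e\in[0,1]:D\text{ satisfies $e$-GARP}\}.
\]
We shall use the standard formula
\begin{equation}\label{eq:rank}
A(D)=\min\ \max_{s\leq t}\ (1-\np^s\cdot\q^t),
\end{equation}
where the minimum is over all ways of numbering the observations (Lemma \ref{lem:rank} in the appendix). It shows that $A$ is locally Lipschitz, and that $A(D)=0$ exactly when $D$ has no strong RP-cycle.

\subsection{Measuring the perturbation}

For $\q\in H^t$, the fraction of expenditure that is reallocated in passing from $\q^t$ to $\q$ is
\[
d^t(\q)=\sum_{\ell}\pi^t_\ell\max\{q^t_\ell-q_\ell,0\}=\frac12\sum_\ell\pi^t_\ell\,|q^t_\ell-q_\ell|.
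\]

\begin{definition}
The \emph{distance to rationality} $\Delta(D)$ is the infimum of $\max_t d^t(\tq^t)$ over all bundles $\tq^t\in H^t$ such that $(\tq^t,\p^t)_{t\leq T}$ satisfies GARP.
\end{definition}

Note that $\Delta(D)\in[0,1]$ and that it does not depend on units of measurement. The result we sharpen can be stated as follows.

\begin{theorem}[CLQ, Proposition 1]\label{thm:clq}
If $D$ has no strong RP-cycle then $\Delta(D)=0$. Hence every continuous goodness-of-fit index vanishes at $D$, even if $D$ violates GARP, and no index is both continuous and accurate.
\end{theorem}

One might hope that a small value of $A(D)$ forces a small value of $\Delta(D)$. The next example shows that this depends on the budgets.

\begin{example}\label{ex:two}
Let $L=T=2$, $g\in(0,1)$, $\kappa\in(0,\frac12]$, and $h=1+g\kappa/(1-g)$. Expenditure is $1$ at both observations, and prices are $\p^1=(1,1)$ and $\p^2=h\,(1,1-g)$. Let $\q^2=(1/h,0)$, and let $\q^1$ be the point of $H^1$ with $\p^2\cdot\q^1=1-g\kappa$. This point exists because $h(1-g)\leq1-g\kappa<h$. By \eqref{eq:rank}, $A(D)\leq g\kappa$.

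Each bundle lies strictly inside the other budget set, so one of them must be moved at least as far as the point where the budget lines cross. This requires a change in budget shares of $\kappa/h$ for $\q^1$, and of $\kappa$ for $\q^2$. Hence $\Delta(D)\geq\kappa/h$.

Now put $\kappa=\frac12$ and let $g\to0$. The datasets converge to one with a single budget line, which satisfies GARP. Therefore \emph{every} continuous index tends to zero along this sequence, while the lower bound on $\Delta(D)$ tends to $\frac12$.
\end{example}

Any bound must therefore take account of how different the budgets are. Let
\[
\lo_{st}=\min_\ell\frac{\pi^s_\ell}{\pi^t_\ell}\qquad\text{and}\qquad\hi_{st}=\max_\ell\frac{\pi^s_\ell}{\pi^t_\ell}.
\]
These are the least and greatest values of $\np^s\cdot\q$ on $H^t$. We say that budgets $s$ and $t$ \emph{cross} if $\lo_{st}<1<\hi_{st}$, that is, if neither budget set contains the other.

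\begin{definition}
The \emph{price gap} $\gamma(D)$ is the minimum of $1-\lo_{st}/\hi_{st}$ over all pairs of budgets that cross. If no budgets cross, $\gamma(D)=1$.
\end{definition}

The number $1-\lo_{st}/\hi_{st}$ is the largest proportional fall in the relative price of two goods between observations $s$ and $t$. Every dataset has $\gamma(D)>0$, and in Example \ref{ex:two} we have $\gamma(D)=g$. For budgets that cross,
\begin{equation}\label{eq:gap}
\hi_{st}-\lo_{st}=\hi_{st}\,(1-\lo_{st}/\hi_{st})\geq\gamma(D).
\end{equation}

\subsection{The main bound}

Let $\sigma(D)=\min_{t,\ell}\pi^t_\ell q^t_\ell$ be the smallest budget share in the data.

\begin{proposition}\label{prop:main}
Let $D$ be a dataset with $T$ observations.
\begin{enumerate}
\item For any number of goods,
\[
\frac{\Delta(D)}{1+\Delta(D)}\leq\left(\frac{A(D)}{\gamma(D)}\right)^{1/T}.
\]
\item If $\sigma(D)>0$, then also
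\[
\frac{\Delta(D)}{1+\Delta(D)}\leq\left(\frac{A(D)}{\sigma(D)\,\gamma(D)}\right)^{1/(T-1)}.
\]
\item If $L=2$, then $\Delta(D)\leq A(D)/\gamma(D)$.
\end{enumerate}
\end{proposition}

Theorem \ref{thm:clq} is the case $A(D)=0$ of statement 1. The proof of the proposition, which does not use that theorem, is in the appendix.

The idea is as follows. It suffices to find, in any group of observations, one bundle that can be moved outside all the other budget sets by reallocating a fraction $\delta$ of its cost. We pass through the observations in the order given by \eqref{eq:rank}. We hold a candidate bundle together with some unspent cash, such that no earlier budget can buy the result with money to spare, \emph{however the cash is spent}. When a new budget arrives, there are two possibilities. Either spending part of the cash keeps the candidate valid, or we can use the candidate to turn the new observation into a valid one. In both cases about a fraction $\delta$ of the cash survives, less a charge of about $A(D)/\gamma(D)$. Starting with cash $\delta$, we therefore succeed when $\delta^T$ is somewhat larger than $A(D)/\gamma(D)$.

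\subsection{The bound cannot be improved}

The loss of a factor $\delta$ at every observation really occurs, and three goods are enough to produce it.

\begin{example}\label{ex:three}
Let $L=3$ and $g,\kappa\in(0,1)$, and put $w_t=g\kappa^t$. Let $b(t)=1$ for odd $t$ and $b(t)=2$ for even $t$. At observation $t$ the consumer spends an income of $1$ entirely on good $b(t)$. Prices start at $\p^1=(1,1,1)$ and, for $t<T$, change according to
\[
\frac{p^t_3}{p^{t+1}_3}=1-g,\qquad
\frac{p^t_{b(t)}}{p^{t+1}_{b(t)}}=1+w_t,\qquad
\frac{p^t_{b(t+1)}}{p^{t+1}_{b(t+1)}}=
\begin{cases}1&\text{if }t<T-1,\\ 1-w_T&\text{if }t=T-1.\end{cases}
\]
So good 3 becomes steadily more expensive, while the good just bought becomes slightly cheaper. The only price increase among goods 1 and 2 is the tiny one at the last step, and so $A(D)\leq g\kappa^T$.

To restore GARP, some bundle must leave the interior of every other budget set. Consider an observation $t$ with $1<t<T$. To escape budget $t+1$, the consumer needs to spend a share of about $\kappa^t$ on good 3. But good 3 was cheaper at $t-1$. To stay out of budget $t-1$, she must compensate by buying good $b(t-1)$, which was dearer then by a margin of only $g\kappa^{t-1}$. This takes a share of about $\kappa^t/\kappa^{t-1}=\kappa$. The first and last observations are equally costly to move.
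\end{example}

The next result makes this precise and covers the other two bounds as well. Call a dataset \emph{regular} if no two of its price vectors are proportional.

\begin{proposition}\label{prop:sharp}
Fix $T\geq2$ and $g\in(0,1)$. There are datasets $D_\kappa$ with $T$ observations having the following properties.
\begin{enumerate}
\item If $L\geq3$: for every $\kappa\in(0,1)$,
\[
\gamma(D_\kappa)\geq g,\qquad A(D_\kappa)\leq g\kappa^T,\qquad\Delta(D_\kappa)\geq\frac{(1-g)\kappa}{1+4\kappa}.
\]
\item If $L\geq3$: for some $c>0$ and all small $\kappa>0$,
\[
\gamma(D_\kappa)\geq c,\quad\sigma(D_\kappa)\geq c,\quad A(D_\kappa)\leq\kappa^{T-1},\quad\Delta(D_\kappa)\geq c\kappa.
\]
\item If $L=2$: for every $\kappa\in(0,\frac12]$,
\[
\gamma(D_\kappa)=g,\qquad A(D_\kappa)\leq g\kappa,\qquad\Delta(D_\kappa)\geq\frac{(1-g)\kappa}{1-g+g\kappa}.
\]
\end{enumerate}
Each of the three families converges to a regular dataset as $\kappa\to0$.
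\end{proposition}

The proof is in the appendix. Letting $\kappa\to0$ shows that none of the three exponents in Proposition \ref{prop:main} can be raised. It also shows that the right side of its statement 3 cannot be multiplied by any constant below $1$. Letting $\kappa\to0$ and then $g\to0$ gives the same conclusion for statement 1.

If instead we fix $g$ and $\kappa$ and let $T\to\infty$, then $A(D_\kappa)\to0$ in the first family while $\Delta(D_\kappa)$ stays bounded away from zero. So a bound in terms of $A$ and $\gamma$ that is uniform in the number of observations, and that tends to zero with $A$, exists if and only if $L=2$. The numerical example in the introduction is the case $T=20$, $g=0.1$, $\kappa=\frac12$.

\section{Rates of continuity and accuracy}\label{sec:frontier}

We now ask whether some other index could do better. Throughout this section $T$ and $L$ are fixed, and $\|\cdot\|$ is the Euclidean norm on datasets.

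\begin{definition}\label{def:orders}
Let $\alpha\in(0,1]$ and $\beta>0$. A goodness-of-fit index $\tau$ is \emph{continuous of order $\alpha$} if every dataset has a neighborhood on which, for some constant $C$,
\[
|\tau(D)-\tau(D')|\leq C\|D-D'\|^\alpha.
\]
It is \emph{essentially accurate of order $\beta$} if every regular dataset has a neighborhood on which, for some constant $C$,
\[
\Delta(D)\leq C\,\tau(D)^\beta.
\]
\end{definition}

The restriction to regular datasets is needed. By Example \ref{ex:two}, no continuous index satisfies an inequality of the second kind near the limit dataset of that example.

\begin{proposition}\label{prop:frontier}
Let $n=1$ if $L=2$ and $n=T$ if $L\geq3$. The following are equivalent.
\begin{enumerate}
\item Some goodness-of-fit index is continuous of order $\alpha$ and essentially accurate of order $\beta$.
\item The index $A(D)^\alpha$ has both properties.
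\item $\alpha\beta\leq1/n$.
\end{enumerate}
If $L\geq3$ and only datasets with strictly positive bundles are considered, the same equivalence holds with $n=T-1$.
\end{proposition}

\begin{proof}
Suppose statement 3 holds. Since $A$ is locally Lipschitz, $A^\alpha$ is continuous of order $\alpha$. Near a regular dataset $\gamma$ is bounded away from zero, and so is $\sigma$ if the bundles are strictly positive. Since $\Delta\leq1$ and $A\leq1$, Proposition \ref{prop:main} gives $\Delta\leq CA^{1/n}\leq C(A^\alpha)^\beta$ there. This is statement 2, which clearly implies statement 1.

Now let $\tau$ be as in statement 1. Take the relevant family from Proposition \ref{prop:sharp}. It converges to a regular dataset, and for small $\kappa$ it satisfies $A(D_\kappa)\leq\kappa^n$ and $\Delta(D_\kappa)\geq c\kappa$, with $c>0$. Number the observations so as to attain \eqref{eq:rank}. Form $\hat D_\kappa$ by multiplying the $t$th bundle by $\lambda^t$, where $\lambda=1+2\kappa^n$. For $s<t$ and $\kappa^n<\frac12$,
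\[
\frac{\p^s\cdot\lambda^t\q^t}{\p^s\cdot\lambda^s\q^s}\geq(1+2\kappa^n)(1-\kappa^n)>1.
\]
So $\hat D_\kappa$ satisfies GARP and $\tau(\hat D_\kappa)=0$. As $\|D_\kappa-\hat D_\kappa\|=O(\kappa^n)$, we obtain $\tau(D_\kappa)=O(\kappa^{n\alpha})$. Hence $c\kappa\leq\Delta(D_\kappa)=O(\kappa^{n\alpha\beta})$, which forces $n\alpha\beta\leq1$.
\end{proof}

\begin{remark}
The proof identifies the source of the trade-off. If total expenditures may be altered, a perturbation of order $T\,A(D)$ restores GARP when $A(D)$ is small. If the budgets are to be respected, as in the notion of essential accuracy used by CLQ, a perturbation of order $A(D)^{1/T}$ may be necessary. A continuous index must be small whenever the first kind of perturbation is small.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We have found the optimal rate at which a small Afriat index forces observed choices to be close to rational choices from the same budgets. The rate is linear with two goods. With three or more goods the exponent is $1/T$, or $1/(T-1)$ for interior bundles, and no Lipschitz index has a better one. A small Afriat index therefore supports a much stronger inference about choices in a two-good design than in a design with more goods.

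Our bounds concern the worst case, and they do not say how often it arises in practice. We have also left two constants undetermined. For a \emph{fixed} price gap $g$ and $L\geq3$, we have shown only that the best coefficient of $(A/g)^{1/T}$, as $A\to0$, lies between $1-g$ and $1$. For interior bundles we have established the optimal exponent but not the optimal constant.

\appendix

\section{Appendix}

Section \ref{app:lemmas} contains the lemmas. Propositions \ref{prop:main} and \ref{prop:sharp} are proved in Sections \ref{app:main} and \ref{app:sharp}.

\subsection{Lemmas}\label{app:lemmas}

The first lemma is standard (compare Lemma 2 of CLQ); we include a proof for completeness.

\begin{lemma}\label{lem:rank}
Formula \eqref{eq:rank} holds for every dataset.
\end{lemma}

\begin{proof}
Draw an arrow from $s$ to $t$ if $\np^s\cdot\q^t<1-A(D)$. If the arrows formed a cycle, there would be $e'<1-A(D)$ such that $e$-GARP fails for all $e\geq e'$, contrary to the definition of $A(D)$. So we can number the observations so that all arrows point from higher to lower numbers. Then $1-\np^s\cdot\q^t\leq A(D)$ whenever $s\leq t$.

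Conversely, suppose some numbering has $\np^s\cdot\q^t\geq1-\eps$ for all $s\leq t$, where $\eps\in[0,1)$. If $e<1-\eps$, then $\np^s\cdot\q^t\leq e$ implies $s>t$, so $e$-GARP holds. Hence $A(D)\leq\eps$.
\end{proof}

Call a nonempty set of observations \emph{crossing} if the budgets of any two distinct members cross. The next lemma reduces the estimation of $\Delta(D)$ to the problem of moving a single bundle. Like the proof of Theorem \ref{thm:clq} in CLQ, it removes one observation at a time.

\begin{lemma}\label{lem:top}
\begin{enumerate}
\item Suppose that for every crossing set $S$ there are $k\in S$ and a strictly positive $\tq\in H^k$ such that $d^k(\tq)\leq\delta$ and $\np^i\cdot\tq>1$ for all $i\in S\setminus\{k\}$. Then $\Delta(D)\leq\delta$.
\item Suppose that, for every $t$, each $\z\in H^t$ with $\np^s\cdot\z\geq1$ for all $s$ satisfies $d^t(\z)\geq\delta$. Then $\Delta(D)\geq\delta$.
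\end{enumerate}
\end{lemma}

\begin{proof}
(1) We show by induction on $|W|$ that, for any set $W$ of observations, the bundles in $W$ can be moved by at most $\delta$ so that $W$ satisfies GARP. The empty set needs no argument.

For nonempty $W$, let $S\subseteq W$ contain one observation for each minimal element of $\{\np^s:s\in W\}$ in the coordinatewise order. Then $S$ is crossing. Take $k$ and $\tq^k=\tq$ as in the hypothesis. Every $s\in W$ has $\np^s\geq\np^i$ for some $i\in S$. Since $\tq^k$ is strictly positive, it follows that
\begin{equation}\label{eq:top}
\np^s\cdot\tq^k>1\quad\text{for all $s\in W$ with }\np^s\neq\np^k.
\end{equation}
Choose the bundles for $W\setminus\{k\}$ by the induction hypothesis.

If $W$ now has an RP-cycle, it has one that repeats no observation, and this cycle must pass through $k$. Let $s$ precede $k$ in it. By \eqref{eq:top}, $\np^s=\np^k$. So the link from $s$ to $k$ is not strict, and $\tq^s$ stands in the same relations $R$ and $P$ to every bundle as $\tq^k$ does. Deleting $k$ therefore leaves an RP-cycle in $W\setminus\{k\}$, a contradiction.

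(2) If $(\tq^t,\p^t)_{t\leq T}$ satisfies GARP, with $\tq^t\in H^t$, then $P$ has no cycle. So some $t$ has $\np^s\cdot\tq^t\geq1$ for all $s$.
\end{proof}

For the rest of this subsection and the next, write $\eps=A(D)$ and $x=\eps/\gamma(D)$. Number the observations so that
\begin{equation}\label{eq:order}
\np^s\cdot\q^t\geq1-\eps\qquad\text{whenever }s\leq t.
\end{equation}
Fix $\delta\in(0,1)$. A \emph{plan} for a set $S$ of observations is a triple $(k,\z,m)$, with $k\in S$, $\z\in\mathbb{R}^L_+$ and \emph{cash} $m>0$, such that
\[
\np^k\cdot\z+m=1\qquad\text{and}\qquad\np^i\cdot\z+m\,\lo_{ik}\geq1\quad\text{for all }i\in S.
\]
The plan is \emph{close} if $\z\geq(1-\delta)\q^k$.

Cash can always be spent. If $0<m'\leq m$ and $\bu\in H^k$, then $(k,\z+(m-m')\bu,m')$ is again a plan for $S$, because $\np^i\cdot\bu\geq\lo_{ik}$. It is close if the original plan is.

The next lemma is the heart of the proof. It rests on a simple geometric fact: when a hyperplane cuts a simplex, the two pieces contain scaled copies of the simplex whose scale factors sum to one. (See \citet{akopyan-karasev12} for general results of this type; we do not need them.)

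\begin{lemma}\label{lem:step}
Let $(k,\z,m)$ be a plan for $S$. Let $j>\max S$ be an observation whose budget crosses budget $k$. Suppose that
\[
m'=\frac{\delta m-x}{1+\delta}>0,
\]
and put $\theta=\np^j\cdot\z+(m-m')\,\hi_{jk}+m'\,\lo_{jk}$.
\begin{enumerate}
\item[(a)] If $\theta\geq1$, there is a plan $(k,\z',m')$ for $S\cup\{j\}$ with $\z'\geq\z$.
\item[(b)] If $\theta<1$, there is a close plan $(j,\z',m')$ for $S\cup\{j\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\lo=\lo_{jk}$ and $\hi=\hi_{jk}$. Choose $\underline\bu,\overline\bu\in H^k$ with $\np^j\cdot\underline\bu=\lo$ and $\np^j\cdot\overline\bu=\hi$.

(a) Take $\z'=\z+(m-m')\overline\bu$. This gives a plan for $S$, and the condition for $j$ is exactly $\theta\geq1$.

(b) Let $\mu=m'/\delta$, so that $m-m'-\mu=x/\delta\geq0$. Put $\y=\z+(m-\mu)\underline\bu$. Then $(k,\y,\mu)$ is a plan for $S$. Since $\lo_{ij}\geq\lo_{ik}/\hi$, we have
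\begin{equation}\label{eq:step1}
\np^i\cdot\y+\mu\,\hi\,\lo_{ij}\geq1\qquad\text{for all }i\in S.
\end{equation}
On the other hand, by \eqref{eq:gap},
\begin{equation}\label{eq:step2}
\np^j\cdot\y+\mu\,\hi=\theta-(m-m'-\mu)(\hi-\lo)\leq1-\frac{\eps}{\delta}.
\end{equation}
Define
\[
\z''=(1-\delta)\q^j+(\delta+\eps)\y,\qquad m''=1-\np^j\cdot\z''=\delta-(\delta+\eps)\,\np^j\cdot\y.
\]
Multiply \eqref{eq:step2} by $\delta+\eps$ and use $(\delta+\eps)(1-\eps/\delta)\leq\delta$. This gives
\[
m''\geq(\delta+\eps)\,\mu\,\hi\geq\delta\mu=m'.
\]
For $i\in S$, the first of these inequalities, together with \eqref{eq:order} and \eqref{eq:step1}, gives
\begin{align*}
\np^i\cdot\z''+m''\lo_{ij}
&\geq(1-\delta)(1-\eps)+(\delta+\eps)\big(\np^i\cdot\y+\mu\,\hi\,\lo_{ij}\big)\\
&\geq(1-\delta)(1-\eps)+\delta+\eps\;\geq\;1.
\end{align*}
For $i=j$ the required inequality holds with equality. So $(j,\z'',m'')$ is a close plan for $S\cup\{j\}$. Spending $m''-m'$ of its cash completes the proof.
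\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}\label{app:main}

\noindent\emph{Statements 1 and 2.} Let $a=\delta/(1+\delta)$ and $\sigma=\sigma(D)$. We show that $\Delta(D)\leq\delta$ if either
\[
\text{(i)}\ \ x<a^T\qquad\text{or}\qquad\text{(ii)}\ \ x<\sigma a^{T-1}.
\]
This suffices: if statement 1 or 2 failed, then (i) or (ii), respectively, would hold for some positive $\delta<\Delta(D)$.

Put $m_1=\delta$ in case (i) and $m_1=\sigma$ in case (ii), and let $m_{i+1}=(\delta m_i-x)/(1+\delta)$. Then $m_{i+1}+x=a(m_i+x)$, so
\[
m_i=(m_1+x)a^{i-1}-x>0\qquad\text{for all }i\leq T.
\]
Let $S=\{t_1<\dots<t_n\}$ be a crossing set. We claim that $S$ has a close plan.

The triple $(t_1,(1-\delta)\q^{t_1},\delta)$ is a close plan for $\{t_1\}$, which settles $n=1$. In case (i) its cash is $m_1$. Repeated use of Lemma \ref{lem:step} then yields a close plan for $\{t_1,\dots,t_i\}$ with cash $m_i$, for every $i\leq n$.

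In case (ii) the same induction applies once we have a close plan for $\{t_1,t_2\}$ with cash $m_2$. Write $k=t_1$ and $j=t_2$, and let $\lo,\hi,\underline\bu,\overline\bu$ be as in the proof of Lemma \ref{lem:step}. The number $\xi=\np^j\cdot\q^k$ is an average of the ratios $\pi^j_\ell/\pi^k_\ell$ with weights at least $\sigma$. Hence
\[
\lo+\sigma(\hi-\lo)\leq\xi\leq\hi-\sigma(\hi-\lo).
\]
If $\xi\geq1$, take $\z=(1-\delta)\q^k+(\delta-m_2)\overline\bu$. Since $m_2\leq\delta\sigma$,
\[
\np^j\cdot\z+m_2\lo=\xi+\delta(\hi-\xi)-m_2(\hi-\lo)\geq\xi\geq1,
\]
so $(k,\z,m_2)$ is the required plan. If $\xi<1$, apply Lemma \ref{lem:step} to the plan $(k,(1-\sigma)\underline\bu,\sigma)$ for $\{k\}$. Here $m'=m_2$ and $\theta\leq\lo+\sigma(\hi-\lo)\leq\xi<1$, so part (b) supplies the required plan. This proves the claim.

Given a close plan $(k,\z,m)$ for $S$, spend the cash equally on all goods:
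\[
\tilde q_\ell=z_\ell+\frac{m}{L\pi^k_\ell}.
\]
Then $\tq$ is strictly positive and lies in $H^k$. Also $d^k(\tq)\leq\delta$, because $\tq\geq(1-\delta)\q^k$. For $i\in S\setminus\{k\}$ the ratios $\pi^i_\ell/\pi^k_\ell$ are not all equal, so $\np^i\cdot\tq>\np^i\cdot\z+m\lo_{ik}\geq1$. Lemma \ref{lem:top} now gives $\Delta(D)\leq\delta$.\vspace{7pt}

\noindent\emph{Statement 3.} Let $L=2$, take any $\delta>x$, and let $S$ be a crossing set. Let $E$ consist of those $k\in S$ that uniquely minimize $\np^i\cdot\z$ over $i\in S$ for some strictly positive $\z$. The vectors $\np^i$, $i\in S$, are distinct, so the minimizer is unique for a dense set of $\z$. By continuity,
\[
\min_{i\in S}\np^i\cdot\z=\min_{i\in E}\np^i\cdot\z\qquad\text{for all }\z\in\mathbb{R}^2_+.
\]
Let $k=\max E$. By \eqref{eq:order}, $\np^i\cdot\q^k\geq1-\eps$ for all $i\in E$, and therefore for all $i\in S$.

Since $k\in E$, there is a strictly positive $\z\in H^k$ with $\np^i\cdot\z>1$ for all $i\in S\setminus\{k\}$. If $d^k(\z)\leq\delta$, take $\tq=\z$. Otherwise let $\tq$ be the point between $\q^k$ and $\z$ with $d^k(\tq)=\delta$; it is strictly positive.

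On the line $H^k$, the distance $d^k$ is the absolute change in the budget share of good 1. For $i\in S\setminus\{k\}$, the cost $\np^i\cdot\q$ is an affine function of this share, with slope $\pm(\hi_{ik}-\lo_{ik})$. If the cost increases from $\q^k$ toward $\z$, then $\np^i\cdot\tq\geq1-\eps+\gamma(D)\delta>1$ by \eqref{eq:gap}. If it decreases, then $\np^i\cdot\tq\geq\np^i\cdot\z>1$. Lemma \ref{lem:top} gives $\Delta(D)\leq\delta$, and we let $\delta$ decrease to $x$. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}\label{app:sharp}

For statements 1 and 2 it is enough to treat $L=3$. For larger $L$, replace good 3 by $L-2$ goods with the same price, and divide its quantity equally among them. This leaves $A$ and $\gamma$ unchanged and divides $\sigma$ by at most $L-2$. It does not lower $\Delta$, because merging the copies again preserves all revealed preference relations and does not increase $d^t$. In all the datasets below expenditure equals $1$, so $\np^t=\p^t$.\vspace{7pt}

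\noindent\emph{Statement 1.} Take the dataset of Example \ref{ex:three}. For $s<t$ we have
\[
\p^s\cdot\q^t=p^s_{b(t)}/p^t_{b(t)}\geq1-w_T,
\]
so $A\leq g\kappa^T$ by \eqref{eq:rank}. Also $p^s_3/p^t_3\leq1-g$ and $p^s_{b(t-1)}/p^t_{b(t-1)}>1$, so $\gamma\geq g$. As $\kappa\to0$ the datasets converge, and $\p^t\to(1,1,(1-g)^{1-t})$. The limit is regular.

Let $\z\in H^t$ satisfy $\p^s\cdot\z\geq1$ for all $s$. Let $\phi$ be its budget share on good $b(t+1)$ and $\psi$ its share on good 3. Then $\eta=d^t(\z)=\phi+\psi$, and the share on good $b(t)$ is $1-\eta$.

For $t>1$, the inequality $\p^{t-1}\cdot\z\geq1$ reads
\begin{equation}\label{eq:down}
\phi\,w_{t-1}\geq\psi g+(1-\eta)\,w_T\,\mathbf 1_{\{t=T\}}.
\end{equation}
For $t<T$, the inequality $\p^{t+1}\cdot\z\geq1$ reads
\[
\frac{\psi g}{1-g}+\frac{\phi\,w_T}{1-w_T}\,\mathbf 1_{\{t=T-1\}}\geq\frac{(1-\eta)w_t}{1+w_t}.
\]
Since $w_T\leq g$ and $w_t\leq\kappa$, this implies
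\begin{equation}\label{eq:up}
\psi g+\phi\,w_T\geq\frac{(1-g)(1-\eta)\,w_t}{1+\kappa}.
\end{equation}

If $t=T$, then \eqref{eq:down} gives $\eta\geq\kappa(1-\eta)$. If $t=1$, the left side of \eqref{eq:up} is at most $\eta g$, and $w_1=g\kappa$. If $1<t<T$, then by \eqref{eq:down} the left side of \eqref{eq:up} is at most $\phi(w_{t-1}+w_T)\leq\eta(1+\kappa)w_{t-1}$, and $w_t=\kappa w_{t-1}$. In all three cases
\[
\eta\geq\frac{(1-g)\kappa}{(1+\kappa)^2}\,(1-\eta),\qquad\text{and so}\qquad
\eta\geq\frac{(1-g)\kappa}{(1+\kappa)^2+\kappa}\geq\frac{(1-g)\kappa}{1+4\kappa}.
\]
The second part of Lemma \ref{lem:top} completes the argument.\vspace{7pt}

\noindent\emph{Statement 2.} We adapt Example \ref{ex:three}, using one extra budget in place of the non-negativity constraint on good 3. Label the observations $0,1,\dots,n$, where $n=T-1$, and keep the function $b$. Define linear forms on $\mathbb{R}^3$ by
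\begin{gather*}
N(\z)=z_1+z_2+z_3,\qquad u_1(\z)=2z_1-z_2,\qquad u_2(\z)=2z_2-z_1,\\
v_1(\z)=z_3-z_1-z_2,\qquad v_{t+1}=v_t+\kappa^t u_{b(t)}.
\end{gather*}
With $c_t=(T-t)/(2T)$ for $1\leq t\leq n$, define prices by
\begin{gather*}
\p^0\cdot\z=N(\z),\qquad\p^t\cdot\z=N(\z)-c_tv_t(\z)\quad(1\leq t<n),\\
\p^n\cdot\z=(1+\kappa^n)\big(N(\z)-c_nv_n(\z)\big).
\end{gather*}
Let $\q^0=(\frac15,\frac15,\frac35)$. For $t\geq1$, let $\q^t$ solve
\[
\p^t\cdot\q^t=1,\qquad v_t(\q^t)=0,\qquad u_{b(t+1)}(\q^t)=0.
\]

At $\kappa=0$ this linear system is nonsingular. Its solution is $(\frac13,\frac16,\frac12)$ for odd $t$ and $(\frac16,\frac13,\frac12)$ for even $t$, and $u_{b(t)}(\q^t)=\frac12$. The prices at $\kappa=0$ are $(1,1,1)$ and $(1+c_t,1+c_t,1-c_t)$. Hence for small $\kappa$ we have a well-defined dataset that converges to a regular one, with $\gamma$ and $\sigma$ bounded away from zero.

For $1\leq s<t$ we have $v_s(\q^t)=-\sum_{j=s}^{t-1}\kappa^ju_{b(j)}(\q^t)\leq0$. Therefore $\p^s\cdot\q^t\geq N(\q^t)\geq1-\kappa^n$ whenever $0\leq s<t$. By \eqref{eq:rank}, $A\leq\kappa^{T-1}$.

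Below, $c$ and $C$ denote positive constants that depend only on $T$ and may change from line to line, and $\kappa$ is sufficiently small. Let $\z\in H^t$ satisfy $\p^s\cdot\z\geq1$ for all $s$, and put $\eta=d^t(\z)$. By Lemma \ref{lem:top} it suffices to show that $\eta\geq c\kappa$. We may therefore assume $\eta\leq\kappa$. This rules out $t=0$, because $\p^1\cdot\q^0\to1-c_1/5<1$ as $\kappa\to0$. For $t\geq1$, since $\|\z-\q^t\|\leq C\eta$, we have
\[
u_{b(t)}(\z)\geq\tfrac14,\qquad|u_{b(t+1)}(\z)|\leq C\eta,\qquad|v_t(\z)|\leq C\eta.
\]

First, we claim that $v_t(\z)\leq C\kappa^{t-1}\eta$. For $t=1$ this has just been noted. For $t>1$, the inequality $\p^{t-1}\cdot\z\geq\p^t\cdot\z$ implies $c_{t-1}v_{t-1}(\z)\leq c_tv_t(\z)$. That is,
\[
(c_{t-1}-c_t)\,v_t(\z)\leq c_{t-1}\kappa^{t-1}u_{b(t-1)}(\z).
\]
The claim follows because $b(t-1)=b(t+1)$.

Second, we claim that $v_t(\z)\geq c\kappa^t$. For $t<n$, the inequality $\p^{t+1}\cdot\z\geq\p^t\cdot\z$ implies
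\[
(c_t-c_{t+1})\,v_t(\z)\geq c_{t+1}\kappa^tu_{b(t)}(\z)-C\kappa^n\geq c\kappa^t.
\]
For $t=n$, the inequality $\p^0\cdot\z\geq1$ gives
\[
c_nv_n(\z)=N(\z)-\frac1{1+\kappa^n}\geq\frac{\kappa^n}{1+\kappa^n}.
\]
The two claims together give $\eta\geq c\kappa$.\vspace{7pt}

\noindent\emph{Statement 3.} For $T=2$ this is Example \ref{ex:two}. As $\kappa\to0$, both bundles there tend to $(1,0)$ and $\p^2\to(1,1-g)$, so the limit is regular.

For $T>2$, append $T-2$ observations that do not depend on $\kappa$. Choose their price vectors so that all $T$ price vectors are pairwise non-proportional at $\kappa=0$. Make the prices so high that each new budget set is contained in all the preceding ones, for every $\kappa\in(0,\frac12]$. No new pair of budgets crosses, so $\gamma$ is unchanged. Numbering the new observations first, from the smallest budget upward, shows through \eqref{eq:rank} that $A$ does not increase. Finally, adding observations cannot lower $\Delta$. \qed

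\end{document}
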